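\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\D}[1]{\mathcal{D}^{#1}_{\mu,mix}}
\newcommand{\V}[1]{\mathcal{V}^{#1}}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\tF}{\widetilde{F}}
\newenvironment{pf}{\noindent\textit{Proof}: }
{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{A short proof that the flow of the LAE-$\alpha$ equation is canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Gay-Balmaz and Ratiu that
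the flow of the averaged Euler equations preserves the Lie-Poisson bracket,
for Dirichlet, Neumann, and mixed boundary conditions. The proof uses the
momentum map of particle relabeling as a smooth trivialization of the tangent
bundle of the diffeomorphism group. It also yields the smoothness of the
geodesic spray, and it needs fewer derivatives than the original argument.
\end{abstract}

\section{Introduction}

In finite dimensions, the flow of a Hamiltonian system on a Poisson manifold
preserves the bracket. For a partial differential equation even the statement
of this fact needs care. The symplectic form is usually weak, so that not every
function has a Hamiltonian vector field, and the time $t$ map is often
differentiable only as a map into a larger function space. A general account
of these questions is \cite{ChMa1974}.

For ideal fluids, the geometric picture is due to \cite{Arnold1966}.
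\cite{EbMa1970} made it rigorous by proving that the Euler equations come from
a smooth geodesic spray on a group of Sobolev diffeomorphisms, and
\cite{VaMa2005} deduced, by a non-smooth reduction, that the Euler flow
consists of Poisson maps. The averaged Euler, or LAE-$\alpha$, equation of
\cite{HoMaRa1998} arises when the $L^2$ metric is replaced by an $H^1$ metric.
The groups that correspond to its boundary conditions were constructed in
\cite{MaRaSh2000} and \cite{Shkoller2000}, where the spray is studied in the
Dirichlet case. \cite{GBRa2005} extended the smoothness of the spray to Neumann
and mixed conditions and proved that in all three cases the flow $\tF_t$ of
LAE-$\alpha$ is canonical:
\begin{equation}\label{goal}
\{f\circ\tF_t,h\circ\tF_t\}^1_+=\{f,h\}^1_+\circ\tF_t .
\end{equation}
Their proof computes the spray and the Levi-Civita connector of the $H^1$
metric in terms of the curvature of the fluid domain, and then the covariant
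derivatives of right invariant functions. The computation has to be redone for
the Neumann and mixed conditions, which covariant differentiation does not
preserve.

The first goal of this paper is to prove \eqref{goal} without these
computations, for all the boundary conditions at once. We show that the
momentum map $J$ of particle relabeling trivializes the tangent bundle of the
group smoothly, with no loss of derivatives. Its level sets define a flat
connection, which we use in place of the Levi-Civita connection. For this
connection the Hamiltonian vector of a right invariant function is just the
horizontal lift of its functional derivative, and the geodesic flow maps
horizontal vectors to horizontal vectors. These two facts give \eqref{goal}.
The result, Theorem \ref{main}, contains Theorem 5.7 of \cite{GBRa2005} and its
extension in Section 6 of that paper. For $C^k$ functions of an $H^s$ velocity
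with functional derivatives in $H^r$, it requires $r>\frac12\dim M+1$ and
initial data in $H^{s+k}$, instead of $r>\frac12\dim M+2$ and data in
$H^{s+2k}$.

The second goal is to obtain the smoothness of the spray from the same
construction: the spray is itself a horizontal lift. Thus no existence theorem
for LAE-$\alpha$ is assumed, even in the Dirichlet case, and neither is the
smooth dependence of the Stokes projector on the diffeomorphism. Apart from
standard calculus on Sobolev spaces and Hilbert manifolds, we quote two
results, both of which \cite{GBRa2005} also take as background. They are the
manifold structure of the groups and the solvability of the linear Stokes
problem.

Two of the ideas used here are old. Conservation of momentum was used to write
fluid equations as first order equations for the particle map by
\cite{Ebin1984}; see also \cite{MaBe2002}, \cite{OlSh2001} for the planar
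averaged equation, and \cite{MuMi2013} and \cite{Kolev2017} for EPDiff. On a
finite dimensional Lie group, Proposition \ref{key} below is the classical fact
that the left and right momentum maps form a dual pair (\cite{Weinstein1983},
\cite{MaWe1983}). What we add is Proposition \ref{trivialization}, which lets
these ideas work at a fixed Sobolev index under the three boundary conditions,
and the resulting proof of \eqref{goal}.

The paper is organized as follows. Section 2 states the quoted results and the
equation. Section 3 constructs the trivialization and the spray. Section 4
defines the brackets, and Section 5 shows that the reduction map and the two
flows are Poisson maps. The proof of \eqref{goal} consists of Section 3 and the
proof of Theorem \ref{main}.

\medskip

It remains to fix the setting. Throughout, $(M,g)$ is a smooth compact oriented
Riemannian manifold with $\dim M\geq2$ and smooth, possibly empty, boundary. We
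write $\mu$ for its volume form, $\nabla$ for its Levi-Civita connection, $n$
for the outward unit normal, $\widetilde M$ for its double, and
$\mathfrak X^\rho$ for its $H^\rho$ vector fields. \emph{The letters $s$ and
$r$ always denote real numbers greater than $\frac12\dim M+1$}; in particular
$s,r>2$.

Let $\mathcal D^s\subset H^s(M,\widetilde M)$ be the Hilbert manifold of $H^s$
diffeomorphisms of $M$, and let $\pi:T\mathcal D^s\to\mathcal D^s$ be the
projection. For $U\in T\mathcal D^s$ we systematically write
\[
\eta:=\pi(U),\qquad u:=\pi_R(U):=U\circ\eta^{-1}.
\]
We use the following standard facts (see \cite{Palais1968}, \cite{EbMa1970},
\cite{InKaTo2013}).
\begin{enumerate}
\item[(S1)] $H^s\subset C^1$. Multiplication $H^{s-1}\times H^\rho\to H^\rho$
is continuous for $0\leq\rho\leq s-1$. Composition on the left with a smooth
map is smooth on $H^\rho$ for $\rho>\frac12\dim M$.
\item[(S2)] $\mathcal D^s$ is a topological group with smooth right
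translations. Composition $H^\rho\times\mathcal D^s\to H^\rho$ is continuous
for $0\leq\rho\leq s$.
\item[(S3)] $\pi_R:T\mathcal D^{s+k}\to\mathfrak X^s$ is of class $C^k$ for
every integer $k\geq0$.
\end{enumerate}

\section{The geometric setting of the LAE-$\alpha$ equation}

Let $\partial M$ be the disjoint union of $\Gamma_D$ and $\Gamma_N$, each a
union of connected components. The Dirichlet case is $\Gamma_N=\varnothing$ and
the Neumann, or free-slip, case is $\Gamma_D=\varnothing$. With
$\Def u:=\frac12(\nabla u+\nabla u^t)$, and $(\cdot)^{tan}$ the component
tangent to $\partial M$, put
\begin{align*}
\D{s}&:=\{\eta\in\mathcal D^s\mid \eta^*\mu=\mu,\
\eta=id\text{ on }\Gamma_D,\ (T\eta\circ n)^{tan}=0\text{ on }\Gamma_N\},\\
\V1&:=\{w\in\mathfrak X^1\mid \operatorname{div}w=0,\
w=0\text{ on }\Gamma_D,\ g(w,n)=0\text{ on }\Gamma_N\},\\
\V\sigma&:=\{u\in\V1\cap\mathfrak X^\sigma\mid
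(\Def u\cdot n)^{tan}=0\text{ on }\Gamma_N\},\qquad\sigma\geq2.
\end{align*}
The last condition is often written $(\nabla_nu)^{tan}+S_n(u)=0$, where $S_n$
is the Weingarten map. Note that it is not imposed on $\V1$.

\begin{theorem}[\cite{MaRaSh2000}, \cite{Shkoller2000}]\label{group}
The set $\D s$ is a subgroup and a smooth submanifold of $\mathcal D^s$, and
$T_\eta\D s=\{u\circ\eta\mid u\in\V s\}$.
\end{theorem}

We shall use the inclusions
\begin{equation}\label{stable}
\eta^*\V1\subset\V1\quad\text{for }\eta\in\D s,\qquad[\V s,\V s]\subset\V1,
\end{equation}
where $\eta^*w=(T\eta)^{-1}\circ w\circ\eta$ and
$[a,w]=\nabla_aw-\nabla_wa$. In both, the $H^1$ regularity follows from (S1)
and (S2). For the first, note that $w$ is divergence free and tangent to
$\partial M$ exactly when $\int_Mdp(w)\mu=0$ for all $p\in C^1(M)$. This
condition and the vanishing on $\Gamma_D$ are invariant under the change of
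variables $\eta$. For the second, each of the three conditions defining $\V1$
passes from two $H^s$ fields to their bracket.

Fix $\alpha>0$. The right invariant weak metric $\mathcal G^1$ on $\D s$ is
defined by
\[
\mathcal G^1(u\circ\eta,w\circ\eta):=\langle u,w\rangle_1
:=\int_M\big(g(u,w)+2\alpha^2\operatorname{Tr}(\Def u\cdot\Def w)\big)\mu .
\]
Let $A$ be the second order operator from vector fields to one-forms given by
$Au:=(u-2\alpha^2\operatorname{Div}\Def u)^\flat$. The divergence theorem gives
\begin{equation}\label{green}
\langle u,w\rangle_1=\int_M(Au)(w)\,\mu,\qquad u\in\V2,\ w\in\V1,
\end{equation}
because the boundary term $2\alpha^2g(\Def u\cdot n,w)$ vanishes on both
$\Gamma_D$ and $\Gamma_N$. The second quoted result concerns a linear elliptic
problem with smooth coefficients.

\begin{theorem}[Stokes problem, \cite{Shkoller2000}]\label{stokes}
Let $\sigma\geq2$. For every one-form $\beta$ of class $H^{\sigma-2}$ there is
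a unique $u\in\V\sigma$ such that $Au+dp=\beta$ for some
$p\in H^{\sigma-1}(M)$. The linear map $Q:\beta\mapsto u$ is bounded from
$H^{\sigma-2}$ to $\V\sigma$.
\end{theorem}

In the notation of \cite{GBRa2005},
$Q\beta=\mathcal P_e(1-\alpha^2\mathcal L)^{-1}\beta^\sharp$. By
\eqref{green},
\begin{equation}\label{Q}
\langle Q\beta,w\rangle_1=\int_M\beta(w)\,\mu,\qquad w\in\V1 .
\end{equation}
Since $u=QAu$ for $u\in\V\sigma$, and $Q$ takes smooth forms to smooth fields,
the smooth elements of $\V\sigma$ are dense in $\V\sigma$.

The {\bfi LAE-$\alpha$ equation\/} for a curve $u(t)\in\V s$ is
\[
\partial_tAu+\pounds_uAu=-dp .
\]
Here $Au=((1-\alpha^2\Delta_r)u)^\flat$, where
$\Delta_r=\Delta+2\operatorname{Ric}$ is the Ricci Laplacian. We understand the
equation in its Euler-Poincar\'e form, obtained by pairing with $w$ and
integrating the Lie derivative by parts:
\begin{equation}\label{LAE}
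\langle\partial_tu,w\rangle_1=\langle u,[u,w]\rangle_1
\qquad\text{for all }w\in\V s .
\end{equation}

\section{Momentum map and geodesic spray of $(\D s,\mathcal G^1)$}

Define the {\bfi momentum map\/} $J:T\D s\to\V s$ by
\[
J(U):=Q(\eta^*Au).
\]
The operator $A$ costs two derivatives and $Q$ restores them. The pull back
costs nothing, since $T\eta$ is of class $H^{s-1}$ while $Au$ is only of class
$H^{s-2}$. Moreover $Q$, the only nonlocal operator in the formula, does not
depend on $\eta$.

\begin{proposition}\label{trivialization}
The map $\Phi:=(\pi,J):T\D s\to\D s\times\V s$ is a $C^\infty$ diffeomorphism,
linear on the fibers, and
\begin{equation}\label{J}
\langle J(U),\eta^*w\rangle_1=\langle u,w\rangle_1
\qquad\text{for all }w\in\V1 .
\end{equation}
\end{proposition}

\begin{pf}
By \eqref{stable}, \eqref{Q}, the invariance of $\mu$, and \eqref{green},
\[
\langle J(U),\eta^*w\rangle_1=\int_M(\eta^*Au)(\eta^*w)\,\mu
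=\int_M(Au)(w)\,\mu=\langle u,w\rangle_1 .
\]
Write $J_\eta u:=J(u\circ\eta)$; this is a bounded operator on $\V s$. Using
\eqref{J} first for $\eta^{-1}$ and then for $\eta$ we get
\[
\langle J_{\eta^{-1}}J_\eta u,w\rangle_1=\langle J_\eta u,\eta^*w\rangle_1
=\langle u,w\rangle_1,\qquad w\in\V1 .
\]
So $J_{\eta^{-1}}J_\eta$ is the identity for every $\eta$, and each $J_\eta$ is
an isomorphism.

To see that $J$ is smooth it suffices to show that
$U\mapsto\eta^*Au\in H^{s-2}$ is smooth, and this can be checked in
coordinates. Given $\eta_0$, cover $M$ by finitely many coordinate balls and
half balls whose closures are mapped by $\eta_0$, hence by all nearby $\eta$,
into charts of $\widetilde M$. In such a chart
$A=\sum_{|\gamma|\leq2}c_\gamma\partial^\gamma$ with smooth matrices
$c_\gamma$. If $\partial\eta$ is the Jacobian matrix of $\eta$, the chain rule
gives
\[
\eta^*Au=(\partial\eta)^t\sum_{|\gamma|\leq2}(c_\gamma\circ\eta)\,D^\gamma U,
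\qquad D_i:=\sum_j\big((\partial\eta)^{-1}\big)^j_i\,\partial_j .
\]
By (S1), the matrices $\partial\eta$, $(\partial\eta)^{-1}$, and
$c_\gamma\circ\eta$ are smooth functions of $\eta$ with values in $H^{s-1}$.
By (S1) again, $D_i$ depends smoothly on $\eta$ as a bounded operator
$H^s\to H^{s-1}$ and $H^{s-1}\to H^{s-2}$, and the whole expression is a smooth
function of $U$ with values in $H^{s-2}$.

Thus $\Phi$ is a smooth vector bundle map over the identity which is an
isomorphism on each fiber. Inversion of bounded operators is smooth, so
$\Phi^{-1}$ is smooth.
\end{pf}

For $\xi\in T_U(T\D s)$ put $a_\xi:=T\pi(\xi)\circ\eta^{-1}\in\V s$. The
{\bfi horizontal lift\/} of $a\in\V s$ at $U$ is
\[
\Hor_U(a):=(T_U\Phi)^{-1}(a\circ\eta,0),
\]
that is, the unique $\xi$ with $a_\xi=a$ and $dJ(\xi)=0$. So $\Hor_U$ is an
isomorphism of $\V s$ onto the kernel of $dJ$ at $U$.

By \eqref{J}, $\mathcal G^1(U,W)=\langle J(U),(T\eta)^{-1}\circ W\rangle_1$. The
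second argument is a smooth function of $W$ with values in
$\mathfrak X^{s-1}$, by (S1), so $\mathcal G^1$ is smooth. Like any smooth weak
metric, it defines a smooth one-form $\Theta$ and a weak symplectic form
$\Omega$ on the tangent bundle:
\[
\Theta(\xi):=\mathcal G^1(U,T\pi(\xi))=\langle u,a_\xi\rangle_1,
\qquad\Omega:=-d\Theta .
\]
To compute $\Omega$ we differentiate $\pi_R$. This loses one derivative, which
is harmless because $\langle\,,\rangle_1$ is continuous on
$\mathfrak X^{s-1}$.

\begin{lemma}\label{derivative}
Let $U(\varepsilon)$ be a $C^1$ curve in $T\D s$ with velocity $\xi$. Then
$u(\varepsilon)$ is a $C^1$ curve in $\mathfrak X^{s-1}$, and
\begin{equation}\label{chain}
d\pi_R(\xi):=\partial_\varepsilon u
=\frac{DU}{d\varepsilon}\circ\eta^{-1}-\nabla_{a_\xi}u ,
\end{equation}
where $D/d\varepsilon$ is the pointwise covariant derivative in $(M,g)$.
Moreover,
\begin{equation}\label{dJ}
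\langle d\pi_R(\xi),w\rangle_1
=\langle dJ(\xi),\eta^*w\rangle_1+\langle u,[a_\xi,w]\rangle_1
\qquad\text{for all }w\in\V s .
\end{equation}
\end{lemma}

\begin{pf}
Since $H^s\subset C^1$, the maps $U$, $\eta$, $\eta^{-1}$, and $u$ are jointly
$C^1$ in $\varepsilon$ and $x\in M$. Differentiating $U=u\circ\eta$ gives
\eqref{chain} at each point of $M$. By (S1) and (S2) the right hand side is
continuous in $\varepsilon$ with values in $\mathfrak X^{s-1}$. Integrating it
in $\varepsilon$ shows that $u$ is $C^1$ in $\mathfrak X^{s-1}$.

By density it is enough to prove \eqref{dJ} for smooth $w$. Then
$\eta^*w=(\partial\eta)^{-1}(w\circ\eta)$ is a $C^1$ curve in
$\mathfrak X^{s-1}$, by (S1), with derivative $\eta^*[a_\xi,w]$.
Differentiating \eqref{J} we get
\[
\langle d\pi_R(\xi),w\rangle_1=\langle dJ(\xi),\eta^*w\rangle_1
+\langle J(U),\eta^*[a_\xi,w]\rangle_1 .
\]
Now apply \eqref{J} to $[a_\xi,w]\in\V1$.
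\end{pf}

\begin{proposition}\label{key}
For all $a,b\in\V s$ and $\zeta\in T_U(T\D s)$ we have
\begin{align}
\Omega(\Hor_U(a),\zeta)&=\langle a,d\pi_R(\zeta)\rangle_1,\label{key1}\\
\Omega(\Hor_U(a),\Hor_U(b))&=\langle u,[b,a]\rangle_1 .\label{key2}
\end{align}
\end{proposition}

\begin{pf}
Let $U(\varepsilon,\lambda)$ be a smooth two-parameter family in $T\D s$, with
partial derivatives $\xi$ and $\zeta$. Apply \eqref{chain} to the curves
$\lambda\mapsto\partial_\varepsilon\eta$ and
$\varepsilon\mapsto\partial_\lambda\eta$, and subtract. As $\nabla$ is torsion
free, we obtain the familiar identity
\begin{equation}\label{lin}
\partial_\lambda a_\xi-\partial_\varepsilon a_\zeta=[a_\xi,a_\zeta]
\qquad\text{in }\mathfrak X^{s-1}.
\end{equation}
Therefore
\begin{align*}
\Omega(\xi,\zeta)
&=\partial_\lambda\langle u,a_\xi\rangle_1
-\partial_\varepsilon\langle u,a_\zeta\rangle_1\\
&=\langle d\pi_R(\zeta),a_\xi\rangle_1-\langle d\pi_R(\xi),a_\zeta\rangle_1
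+\langle u,[a_\xi,a_\zeta]\rangle_1 .
\end{align*}
Every pair of tangent vectors at $U$ arises from such a family. For
$\xi=\Hor_U(a)$ the last two terms cancel by \eqref{dJ}, which proves
\eqref{key1}. To get \eqref{key2}, take $\zeta=\Hor_U(b)$ in \eqref{key1} and
use \eqref{dJ} for $\zeta$, with $w=a$.
\end{pf}

The {\bfi geodesic spray\/} of $\mathcal G^1$ is the vector field
$\mathcal S^1$ on $T\D s$ such that $\mathbf i_{\mathcal S^1}\Omega=dL$, where
$L(U):=\frac12\langle u,u\rangle_1$. Since $\Omega$ is weakly nondegenerate
there is at most one such field.

\begin{theorem}[The spray is smooth]\label{spray}\mbox{}
\begin{enumerate}
\item[$(1)$] The geodesic spray exists, is given by
$\mathcal S^1(U)=\Hor_U(u)$, and is of class $C^\infty$. Its local flow $F_t$
satisfies $F_t^*\Omega=\Omega$ and $J\circ F_t=J$.
\item[$(2)$] A $C^2$ curve $\eta(t)$ in $\D s$ is a geodesic if and only if
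$u=\dot\eta\circ\eta^{-1}$ solves \eqref{LAE}.
\item[$(3)$] Let $\mathcal O^s_t$ be the open set of all
$u\in\V s=T_{id}\D s$ for which $F_t(u)$ is defined in $T\D s$. If
$\sigma\geq s$, then $\mathcal O^\sigma_t=\mathcal O^s_t\cap\V\sigma$, and the
two flows agree on this set.
\end{enumerate}
\end{theorem}

\begin{pf}
(1) The vector field $U\mapsto\Hor_U(u)=(T_U\Phi)^{-1}(U,0)$ is smooth by
Proposition \ref{trivialization}. It is the spray because, by \eqref{key1},
\[
\Omega(\Hor_U(u),\zeta)=\langle u,d\pi_R(\zeta)\rangle_1=dL(\zeta).
\]
Its flow preserves $J$ since $dJ(\mathcal S^1)=0$, and preserves $\Omega$ since
$\pounds_{\mathcal S^1}\Omega=ddL=0$.

(2) Let $U=\dot\eta$ and $\xi=\dot U$. Then $a_\xi=u$, so
$\xi=\mathcal S^1(U)$ if and only if $dJ(\xi)=0$. By \eqref{dJ}, equation
\eqref{LAE} says that $\langle dJ(\xi),\eta^*w\rangle_1=0$ for all
$w\in\V s$. This also means that $dJ(\xi)=0$, as one sees from \eqref{J} by
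choosing $w=J_\eta^{-1}dJ(\xi)$.

(3) The formula for $\Phi$ does not involve the Sobolev index, so a geodesic of
$\D\sigma$ is a geodesic of $\D s$. For the converse we may assume $t>0$ and,
by iteration, $\sigma\leq s+1$. Let $\eta(\tau)$, $0\leq\tau\leq t$, be the
geodesic of $\D s$ with initial velocity $u_0\in\V\sigma$. Conservation of $J$
gives
\[
u(\tau)=J_{\eta(\tau)^{-1}}u_0=Q\big((\eta(\tau)^{-1})^*Au_0\big).
\]
Since $\sigma-2\leq s-1$, this is a continuous curve in $\V\sigma$, by (S1) and
(S2). By compactness, the geodesics of $\D\sigma$ with initial velocities
$u(\tau)$ all exist for a common time $\varepsilon>0$. Right translates of
geodesics are geodesics, by (2). So if $\eta$ is a geodesic of $\D\sigma$ up to
time $\tau$, it continues as one up to time $\tau+\varepsilon$, and finitely
many steps reach $t$.
\end{pf}

In view of (2), the {\bfi flow of LAE-$\alpha$\/} is
$\tF_t:=\pi_R\circ F_t:\mathcal O^s_t\to\V s$. Part (3), an analogue of the
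regularity theorem of \cite{EbMa1970}, says that the life span of a solution
does not depend on the Sobolev index.

\section{The Lie-Poisson bracket of the LAE-$\alpha$ equation}

We use the function spaces and brackets of \cite{GBRa2005}. Since the flows are
local, we allow functions defined on open subsets.

\begin{definition}
Let $k\geq1$.

\noindent$(1)$ For $\mathcal O$ open in $\V s$, let $C^k_r(\mathcal O)$ be the
set of $f\in C^k(\mathcal O)$ that have a {\bfi functional derivative\/}
$\delta f:\mathcal O\to\V r$, that is,
$Df(u)v=\langle\delta f(u),v\rangle_1$ for all $u\in\mathcal O$ and
$v\in\V s$. The {\bfi Lie-Poisson bracket\/} of $f,h\in C^k_r(\mathcal O)$ is
\[
\{f,h\}^1_+(u):=\langle u,[\delta h(u),\delta f(u)]\rangle_1 .
\]

\noindent$(2)$ For $s\geq r$, let $C^k_r(T\D s)$ be the set of
$G\in C^k(T\D s)$ such that for each $U\in T\D s$ there is a vector
$X_G(U)\in T_U(T\D r)$ with $dG(\zeta)=\Omega(X_G(U),\zeta)$ for all
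$\zeta\in T_U(T\D s)$. The {\bfi canonical bracket\/} is
$\{G,H\}^1:=\Omega(X_G,X_H)$.
\end{definition}

Both $\delta f(u)$ and $X_G(U)$ are unique, by the density of smooth fields
(for $X_G$, use $\Phi$).

Part (2) is phrased in \cite{GBRa2005} in terms of the connector $K^1$ of the
spray. The two definitions agree. Indeed, $(T\pi,K^1)$ identifies $T_U(T\D r)$
with two copies of $T_\eta\D r$, and, as for any weak metric with a smooth
spray,
\[
\Omega(\xi,\zeta)=\mathcal G^1(T\pi(\xi),K^1\zeta)
-\mathcal G^1(K^1\xi,T\pi(\zeta))
\]
(see Section 4 of \cite{VaMa2005}). So $X_G$ exists exactly when the vertical
and horizontal functional derivatives of $G$ do, and these are
$\delta G/\delta u=T\pi(X_G)$ and $\delta G/\delta\eta=-K^1X_G$. Hence
$\{G,H\}^1=\mathcal G^1(\delta G/\delta\eta,\delta H/\delta u)
-\mathcal G^1(\delta G/\delta u,\delta H/\delta\eta)$.

The Lie-Poisson bracket is bilinear and antisymmetric. It is a derivation in
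each argument, because $\delta(fh)=f\,\delta h+h\,\delta f$. The Jacobi
identity is not needed below. We include the usual verification for
completeness; compare Theorem 4.7 of \cite{GBRa2005}.

\begin{proposition}
Let $s>\frac12\dim M+2$, and let $f_1,f_2,f_3\in C^2_s(\V s)$ satisfy
$\delta f_i\in C^1(\V s,\V s)$. Then the Jacobi identity for $f_1,f_2,f_3$
holds at every $u\in\V{s+1}$.
\end{proposition}

\begin{pf}
Put $a_i:=\delta f_i(u)$ and $Y_i:=-Q(\pounds_{a_i}Au)\in\V s$. By \eqref{Q},
an integration by parts, and \eqref{green}, we have
$\langle Y_i,w\rangle_1=\langle u,[a_i,w]\rangle_1$ for $w\in\V{s-1}$. The
product rule and the symmetry of
$D^2f_i(u)(v,w)=\langle D\delta f_i(u)v,w\rangle_1$ then give
\[
\delta\{f_1,f_2\}^1_+(u)=[a_2,a_1]+D\delta f_1(u)Y_2-D\delta f_2(u)Y_1 .
\]
This lies in $\V{s-1}$, by \eqref{lin} and because $\V{s-1}$ is closed in
$\mathfrak X^{s-1}$. Pairing with $Y_3$ we find
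\begin{align*}
\{\{f_1,f_2\}^1_+,f_3\}^1_+(u)&=\langle u,[a_3,[a_2,a_1]]\rangle_1\\
&\quad+D^2f_1(u)(Y_2,Y_3)-D^2f_2(u)(Y_3,Y_1),
\end{align*}
and the cyclic sum of the right hand side is zero.
\end{pf}

\section{Poisson properties of the flow of LAE-$\alpha$}

The first two theorems say that $\{\,,\}^1_+$ is the reduction of the canonical
bracket and that the geodesic flow is canonical. The third is the main result.

\begin{theorem}[$\pi_R$ is a Poisson map]
Let $k\geq1$, $r\leq s+k$, and $f,h\in C^k_r(\V s)$. Then $f\circ\pi_R$ and
$h\circ\pi_R$ belong to $C^k_r(T\D{s+k})$, and
\[
\{f\circ\pi_R,h\circ\pi_R\}^1=\{f,h\}^1_+\circ\pi_R
\qquad\text{on }T\D{s+k}.
\]
\end{theorem}

\begin{pf}
By (S3), $f\circ\pi_R$ is of class $C^k$, with differential
$\zeta\mapsto\langle\delta f(u),d\pi_R(\zeta)\rangle_1$. Formula \eqref{key1}
on $T\D r$ shows that $X_{f\circ\pi_R}(U)=\Hor_U(\delta f(u))$. Now apply
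\eqref{key2}.
\end{pf}

\begin{theorem}[$F_t$ is a Poisson map]
Let $k\geq1$, $r\leq s$, and $G,H\in C^k_r(T\D s)$. On the domain of $F_t$ in
$T\D s$, the functions $G\circ F_t$ and $H\circ F_t$ are of class $C^k_r$, and
$\{G\circ F_t,H\circ F_t\}^1=\{G,H\}^1\circ F_t$.
\end{theorem}

\begin{pf}
The flow $F_t$ is smooth at both indices $s$ and $r$, and preserves $\Omega$.
Hence $X_{G\circ F_t}(U)=(T_UF_t)^{-1}X_G(F_t(U))$, and the identity follows.
\end{pf}

\begin{theorem}[$\tF_t$ is a Poisson map]\label{main}
Let $s,r>\frac12\dim M+1$ and $k\geq1$ satisfy $r\leq s+k$, and let
$f,h\in C^k_r(\V s)$. Then $f\circ\tF_t$ and $h\circ\tF_t$ belong to
$C^k_r(\mathcal O^{s+k}_t)$, and
\[
\{f\circ\tF_t,h\circ\tF_t\}^1_+(u)=\{f,h\}^1_+(\tF_t(u))
\]
for every $u\in\mathcal O^{s+k}_t$, that is, for every $u\in\V{s+k}$ at which
$\tF_t$ is defined.
\end{theorem}

\begin{pf}
By Theorem \ref{spray} and (S3), the map $\tF_t:\mathcal O^{s+k}_t\to\V s$ is
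of class $C^k$. So are $f\circ\tF_t$ and $h\circ\tF_t$.

Fix $u\in\mathcal O^{s+k}_t\subset\mathcal O^r_t$, and put $U_t:=F_t(u)$ and
$u_t:=\tF_t(u)$. We work in the manifold $T\D r$. Since $J\circ F_t=J$, the
isomorphism $T_uF_t$ maps the kernel of $dJ$ at $u$ onto the kernel of $dJ$ at
$U_t$. So there are $a,b\in\V r$ such that
\[
TF_t(\Hor_u(a))=\Hor_{U_t}(\delta f(u_t)),\qquad
TF_t(\Hor_u(b))=\Hor_{U_t}(\delta h(u_t)).
\]
For $v\in\V{s+k}$, let $\zeta$ be the velocity at $\varepsilon=0$ of the curve
$u+\varepsilon v$ in $T_{id}\D r$. Then $d\pi_R(\zeta)=v$ and
$d\pi_R(TF_t(\zeta))=D\tF_t(u)v$, since both sides of the last equality are the
derivative of $\tF_t(u+\varepsilon v)$ in $\mathfrak X^1$. By \eqref{key1} and
the invariance of $\Omega$,
\begin{align*}
D(f\circ\tF_t)(u)v&=\langle\delta f(u_t),d\pi_R(TF_t(\zeta))\rangle_1
=\Omega\big(TF_t(\Hor_u(a)),TF_t(\zeta)\big)\\
&=\Omega(\Hor_u(a),\zeta)=\langle a,v\rangle_1 .
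\end{align*}
Thus $\delta(f\circ\tF_t)(u)$ exists and equals $a\in\V r$. In the same way
$\delta(h\circ\tF_t)(u)=b$. Finally, by \eqref{key2} and the invariance of
$\Omega$,
\begin{align*}
\langle u,[b,a]\rangle_1&=\Omega(\Hor_u(a),\Hor_u(b))\\
&=\Omega\big(\Hor_{U_t}(\delta f(u_t)),\Hor_{U_t}(\delta h(u_t))\big)
=\langle u_t,[\delta h(u_t),\delta f(u_t)]\rangle_1,
\end{align*}
which is the required identity.
\end{pf}

\noindent\textbf{Remark.} The Hamiltonian of this flow is
$E(u):=\frac12\langle u,u\rangle_1$. Indeed $\delta E(u)=u$, so
$\{f,E\}^1_+(u)=\langle u,[u,\delta f(u)]\rangle_1$. Let $u(t)$ be a curve that
is continuous in $\V s$ and $C^1$ in $\mathfrak X^{s-1}$. If it solves
\eqref{LAE}, the choice $w=\delta f(u)$ gives
$\frac{d}{dt}f(u)=\{f,E\}^1_+(u)$ for every $f\in C^1_s(\V s)$ that is $C^1$
for the $H^{s-1}$ norm. Conversely, this equation for the linear functions
$f=\langle w,\cdot\,\rangle_1$, $w\in\V s$, is \eqref{LAE}.

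\end{document}
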